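# Consistent Linear Reconstruction in Frame Permutation Quantization: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frame permutation quantization (FPQ) describes a vector by ranking its frame coefficients. Nguyen, Goyal, and Varshney showed that a linear decoder $R$ for a frame $F$ is consistent on all Variant I codewords exactly when $FR$ is a nonnegative multiple of the identity plus a column-constant matrix. For Variant II, the second term must vanish. Here the Variant I theorem is proved by taking one limit and evaluating $FR$ at $M+1$ fixed vectors, where $M$ is the size of the frame. Variant II is equally short, and the consequences for canonical reconstruction follow. The role of codewords that occur only through ties is also examined: they cannot be ignored for arbitrary frames, but they can for frames in general position.

## 1. Introduction

Quantized frame coefficients confine a signal to a cell, and a good decoder should return a point of that cell. This property, consistency, underlies the improved reconstruction methods for oversampled conversion and overcomplete expansions [1, 2]. Nguyen, Goyal, and Varshney [3] introduced FPQ by applying permutation codes [4, 5] to frame coefficients. Their main results [3, Thms. 5.2–5.5] determine when a linear decoder is consistent.

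The substantial part is necessity for Variant I [3, Thm. 5.3]. Its original proof uses three lemmas, which treat the first column, a general column, and the diagonal of $FR$. Each involves case distinctions and conjugation by permutation matrices. Variant II requires three further cases. The proof given here is one paragraph, with no lemmas, cases, or permutation matrices. It uses only the position of the largest entry of a codeword.

The closest later work concerns the calibration of classifiers. Mattei and Loureiro [6, Sect. 5] and Kirscher et al. [7, App. A.2] show that affine maps preserving the position of the maximum reduce to temperature scaling; the latter compute the matrices that leave the corresponding cones invariant. This is essentially the same matrix fact, and no novelty is claimed for its statement. (I have consulted [6, 7] only in excerpt, so the detailed comparison above is with [3].) Linear maps that preserve ties between coordinates are also familiar from synchrony subspaces [8] and from logarithmic derivations of the braid arrangement [9]. No result from these works is used.

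Section 2 shows the idea in the plane, and Section 3 fixes definitions. Section 4 states the characterization and derives its consequences. Section 5 considers codewords that arise only through ties. The necessity proofs are in Section 6.

## 2. Preview through Planar Geometry

View $\mathbb R^3$ modulo the constant vectors. Asking which coordinate is largest divides this plane into three sectors. They meet along the rays through $-e_1$, $-e_2$, and $-e_3$, where two coordinates tie for the maximum.

A linear map that sends each closed sector into itself must send each of these rays into itself. It therefore multiplies $e_1,e_2,e_3$ by nonnegative factors. The only linear relation among these vectors in the plane is $e_1+e_2+e_3=0$, so the factors agree. Section 6.1 makes this argument directly in $\mathbb R^M$.

## 3. Background

### 3.1. Frames

A frame is a matrix $F\in\mathbb R^{M\times N}$ of rank $N\ge1$, with rows $\phi_1^*,\dots,\phi_M^*$. Here $^*$ denotes transpose. The canonical decoder is $F^\dagger=(F^*F)^{-1}F^*$, and $FF^\dagger$ is the orthogonal projection onto the range of $F$. A unit-norm tight frame has $\|\phi_k\|=1$ for all $k$ and $F^*F=(M/N)I_N$.

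We write $e_1,\dots,e_M$ for the standard basis of $\mathbb R^M$ and $\mathbf 1$ for its sum. The column-constant matrices are those of the form $\mathbf 1b^*$ with $b\in\mathbb R^M$.

### 3.2. Codewords and Consistency Constraints

Let $m=(m_1,\dots,m_K)$ be a composition of $M$. An initial codeword compatible with $m$ consists of $K$ groups, the $k$th holding $m_k$ copies of a number $\mu_k$, where $\mu_1>\dots>\mu_K$.

*Variant I.* The codewords are the rearrangements of the initial codeword. A signal $x$ is encoded by a codeword $y$ that is ordered like $Fx$. Thus $y$ imposes the constraints

$$
(Fx)_i\ge (Fx)_j\quad\text{whenever } y_i>y_j. \tag{1}
$$

*Variant II.* Here $\mu_K\ge0$, and entries outside the last group may also change sign. As in [3, Sect. 4.1], the last group may be empty. The encoder matches the order of the magnitudes of $Fx$ and the signs outside the last group. Put $s_i=-1$ if $y_i<0$ and $s_i=1$ otherwise. The constraints are

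$$
s_i(Fx)_i\ge s_j(Fx)_j\quad\text{whenever } |y_i|>|y_j|, \tag{2a}
$$

$$
s_i(Fx)_i\ge0\quad\text{whenever $y_i$ is outside the last group}. \tag{2b}
$$

These are the matrix inequalities of [3, Sect. 4.2], written in coordinates.

**Definition 3.1.** A matrix $R\in\mathbb R^{N\times M}$ is *consistent* for a variant if, for every composition, every compatible initial codeword, and every resulting codeword $y$, the vector $x=Ry$ satisfies the constraints of $y$.

This is the hypothesis used in the proofs of [3, Sects. 7.2–7.3]. It asks for consistency at every signal under every way of breaking ties, since any codeword may encode $x=0$. Section 5 discusses a weaker requirement.

Every $y\in\mathbb R^M$ is a Variant I codeword: take its distinct values as the $\mu_k$ and their multiplicities as the $m_k$. Using magnitudes instead, every $y$ is a Variant II codeword whose last group consists of its zero entries.

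## 4. Conditions on the Frame and Decoder

Throughout, $A=FR$. The restriction $M\ge3$ made in [3] is not needed.

### 4.1. General Linear Decoders

**Theorem 4.1.** *If $A=aI_M+\mathbf 1b^*$ with $a\ge0$, then $R$ is consistent for Variant I.*

*Proof.* We have $(Ay)_i-(Ay)_j=a(y_i-y_j)$, which gives (1) for $x=Ry$. ∎

The main theorem is the converse.

**Theorem 4.2** ([3, Thm. 5.3]). *If $R$ is consistent for Variant I, then $A=aI_M+\mathbf 1b^*$ for some $a\ge0$ and $b\in\mathbb R^M$.*

The proof is in Section 6.1. When $a>0$, the kernel of $A$ lies in the span of $\mathbf 1$. Hence $N\ge\operatorname{rank}A\ge M-1$, and $M$ is $N$ or $N+1$.

**Theorem 4.3.** *If $A=aI_M$ with $a\ge0$, then $R$ is consistent for Variant II.*

*Proof.* We have $s_i(Ay)_i=a|y_i|$, which gives (2a) and (2b) for $x=Ry$. ∎

**Theorem 4.4** ([3, Thm. 5.5]). *If $R$ is consistent for Variant II, then $A=aI_M$ for some $a\ge0$. Moreover, $M=N$ unless $R=0$.*

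The proof is in Section 6.2. The exception is not stated in [3], but it is needed: $R=0$ satisfies (2a) and (2b) for every frame.

### 4.2. The Canonical Decoder

In this subsection, assume that $M>N$ and that the frame vectors are not all equal. The second assumption is automatic for $N\ge2$. It excludes a degenerate case not noted in [3]: if all frame vectors are equal, then $FF^\dagger=\mathbf 1\mathbf 1^*/M$, and $F^\dagger$ is consistent by Theorem 4.1.

**Corollary 4.5** ([3, Cor. 5.6]). *The decoder $F^\dagger$ is consistent for Variant I if and only if the range of $F$ is $\mathbf 1^\perp$, that is, $M=N+1$ and $FF^\dagger=I_M-\mathbf 1\mathbf 1^*/M$.*

*Proof.* Theorem 4.1 gives sufficiency. Conversely, Theorem 4.2 gives $FF^\dagger=aI_M+\mathbf 1b^*$, and symmetry makes $b$ a multiple of $\mathbf 1$. This projection therefore acts as $a$ on $\mathbf 1^\perp$, so $a\in\{0,1\}$. If $a=0$, the columns of $F$ are constant, which was excluded. Thus the range of $F$ contains $\mathbf 1^\perp$, and $N<M$ forces equality. ∎

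The *modulated harmonic tight frame* $H$ has, up to an overall sign, the columns

$$
\sqrt{2/N}\,\big((-1)^k\cos(qk\pi/M)\big)_{k=0}^{M-1},\qquad
\sqrt{2/N}\,\big((-1)^k\sin(qk\pi/M)\big)_{k=0}^{M-1}
$$

for the positive integers $q=N-1,N-3,\dots$, together with $\big((-1)^k/\sqrt N\big)_{k=0}^{M-1}$ when $N$ is odd.

**Corollary 4.6** ([3, Cors. 5.7–5.8]). *For a unit-norm tight frame $F$, the following are equivalent:*

1. *$F^\dagger$ is consistent for Variant I.*
2. *$M=N+1$ and $\langle\phi_i,\phi_j\rangle=-1/N$ for all $i\ne j$.*
3. *$M=N+1$ and $F=HU$ for an orthogonal matrix $U$.*

*Proof.* Since $FF^*=(M/N)FF^\dagger$, Corollary 4.5 shows that the first two conditions are equivalent. Both say that the columns of $\sqrt{N/M}\,F$ form an orthonormal basis of $\mathbf 1^\perp$. Any two such bases differ by an orthogonal matrix, so it remains to check this property for $H$ when $M=N+1$.

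Put $p=(M-q)/2$, which runs over the integers $1\le p<M/2$. Then

$$
(-1)^k\cos\frac{qk\pi}{M}=\cos\frac{2\pi pk}{M},\qquad
(-1)^k\sin\frac{qk\pi}{M}=-\sin\frac{2\pi pk}{M}.
$$

Up to sign, the columns of $\sqrt{N/M}\,H$ are therefore the nonconstant vectors of the real orthonormal Fourier basis of $\mathbb R^M$. ∎

The second condition is unchanged by reordering the frame vectors, so the reorderings allowed in [3] are already included in the third.

## 5. Codewords That Occur Only through Ties

For a redundant frame, some orderings never occur for signals without ties, as observed in [3, Sect. 6.2]. One might wish to omit these codewords from Definition 3.1. Theorem 4.2 would then be false for some frames.

**Example 5.1.** Let $N\ge2$, and let the frame consist of the standard basis of $\mathbb R^N$ and its negatives. Write $i'$ for the index with $\phi_{i'}=-\phi_i$. For $R=F^\dagger$,

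$$
(Ay)_i=(y_i-y_{i'})/2 .
$$

Suppose that $y$ encodes $x$ under Variant I and that $Fx$ has distinct entries. If $y_i>y_j$, then $(Fx)_i>(Fx)_j$. Hence $(Fx)_{i'}<(Fx)_{j'}$, so $y_{i'}\le y_{j'}$, and $(Ay)_i>(Ay)_j$. Thus $Ry$ satisfies (1) strictly. Yet each column of $A$ has both $0$ and $-1/2$ off the diagonal, so $A$ is not of the form $aI_M+\mathbf 1b^*$.

For frames in general position the distinction disappears. Call $x$ *regular* if the entries of $Fx$ are distinct (Variant I), or nonzero with distinct magnitudes (Variant II).

**Theorem 5.2.** *Suppose that the following vectors are nonzero and pairwise nonparallel: the $\phi_i-\phi_j$ with $i<j$ for Variant I, or the $\phi_i$ together with the $\phi_i\pm\phi_j$ with $i<j$ for Variant II. Then Theorem 4.2 or 4.4, respectively, remains true when Definition 3.1 is restricted to codewords that encode regular signals.*

This supplement is proved in Section 6.3. It plays no part in the proofs of the main results.

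## 6. Proofs

### 6.1. Proof of Theorem 4.2

Let $y_i$ be a largest entry of $y\in\mathbb R^M$. For $t>0$, the codeword $y+te_i$ has its unique maximum at $i$, so by (1), $A(y+te_i)$ has a maximum at $i$. Letting $t\to0$ shows that

$$
\textit{$Ay$ attains its maximum wherever $y$ does.} \tag{3}
$$

The vector $-e_j$ attains its maximum at every position other than $j$. Hence so does $-Ae_j$, which means that

$$
Ae_j=a_je_j+b_j\mathbf 1\qquad\text{for some } a_j\ge0,\ b_j\in\mathbb R .
$$

The vector $\mathbf 1$ attains its maximum everywhere, so

$$
A\mathbf 1=(a_1,\dots,a_M)^*+(b_1+\dots+b_M)\mathbf 1
$$

is constant. Thus all $a_j$ equal one number $a\ge0$, and $A=aI_M+\mathbf 1b^*$. ∎

*Remark.* For $M\ge3$, neither ingredient can be reduced. First, no finite set of codewords can replace the limit: their constraints hold strictly for $A=I_M$, and hence for all nearby matrices.

Second, no $M$ instances of (3) suffice. If $M$ test vectors form a basis, let $v$ be a nonconstant one and $w$ its dual basis vector. Otherwise, let $v$ be any nonconstant vector and let $w\ne0$ be orthogonal to all the test vectors. Then $I_M+vw^*$ maps each test vector to a positive multiple of itself. If it equaled $aI_M+\mathbf 1b^*$, then $(a-1)I_M=vw^*-\mathbf 1b^*$ would have rank at most two. This would force $a=1$ and make $v$ constant.

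### 6.2. Proof of Theorem 4.4

If $y_i\ge0$, applying (2b) to the codeword $y+te_i$ and letting $t\downarrow0$ gives $(Ay)_i\ge0$. Taking $y=\pm e_j$ shows that $A=\operatorname{diag}(a_1,\dots,a_M)$ with every $a_j\ge0$. Applying (2a) to $\mathbf 1+te_i$ gives $(1+t)a_i\ge a_j$ for all $j\ne i$ and $t>0$. Hence all $a_j$ equal one number $a\ge 0$.

If $R\ne0$, then $A\ne0$ because $F$ is injective. So $a>0$ and $M=\operatorname{rank}A\le N\le M$. ∎

### 6.3. Proof of Theorem 5.2

A real vector space is not a finite union of proper subspaces. So for each vector $\psi$ listed in the theorem, there is an $x$ orthogonal to $\psi$ and to no other listed vector. The signals $x\pm\varepsilon\psi$ are regular for small $\varepsilon>0$.

*Variant I.* Take $\psi=\phi_i-\phi_j$, so that the only tie in $u=Fx$ is $u_i=u_j$. Every $y$ near $u$ with $y_i\ne y_j$ is ordered like one of $F(x\pm\varepsilon\psi)$. It therefore encodes a regular signal, with composition $(1,\dots,1)$.

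Consequently, the linear form $\ell_{ij}(y)=(Ay)_i-(Ay)_j$ satisfies $\ell_{ij}(y)(y_i-y_j)\ge0$ near $u$. By continuity it vanishes on an open piece of the hyperplane $y_i=y_j$. Thus

$$
\ell_{ij}(y)=a_{ij}(y_i-y_j),\qquad a_{ij}=a_{ji}\ge0 .
$$

For distinct $i,j,k$, evaluating $\ell_{ij}+\ell_{jk}=\ell_{ik}$ at $e_i$ gives $a_{ij}=a_{ik}$. So all the $a_{ij}$ equal one number $a\ge 0$, and all rows of $A-aI_M$ coincide.

*Variant II.* Use the composition $(1,\dots,1,0)$. First take $\psi=\phi_i$ and $u=Fx$. Every $y$ near $u$ with $y_i\ne0$ encodes one of $x\pm\varepsilon\psi$, so $y_i(Ay)_i\ge0$ near $u$. As above, $(Ay)_i=a_iy_i$ for all $y$, with $a_i\ge0$.

Next take $\psi=\phi_i-\phi_j$, and choose the sign of $x$ so that $u=Fx$ has $u_i=u_j>0$. For small $t>0$, both $u+te_i$ and $u+te_j$ encode regular signals. Applying (2a) to each and letting $t\to0$ gives $a_i=a_j$. Thus $A=aI_M$, and the statement about dimensions follows as in Section 6.2. ∎
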